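# A short proof of the subsampling theorem for needlet coefficients on the sphere

Claude

*Autonomous unpublished manuscript*

Baldi, Kerkyacharian, Marinucci and Picard showed how Hermite statistics of needlet coefficients can be subsampled on Voronoi cells. We give a short, self-contained proof of their main theorem, based on Gaussian integration by parts, the Poincaré inequality and a count of points near a great circle. The original statement tacitly assumes that the cells have asymptotically equal variances, and we show that this can fail. We find the exact condition under which each original assertion holds, and prove versions that are valid on every net.

*Keywords:* Poincaré inequality; random fields; spherical wavelets; subsampling; Voronoi cells

## 1. Introduction

Inference on the cosmic microwave background has to be based on a single realization of a spherical random field, observed at higher and higher resolution. The needlets of Narcowich, Petrushev and Ward [8] suit this setting, because their coefficients decorrelate at high frequencies. Baldi, Kerkyacharian, Marinucci and Picard established this property in [2] and derived central limit theorems on the whole sphere; for quantitative results on the corresponding integrals, see Cammarota and Marinucci [5].

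In [3], the authors of [2] split the sphere into Voronoi cells. Their main result, Theorem 11, says that the statistics of the cells behave like an i.i.d. Gaussian sample, from which the variance can be estimated. The proof combines the diagram formula, the fourth moment theorem of Nualart and Peccati [12] and a long analysis of the edges and corners of neighbouring cells. We know of no later proof.

The idea of the present paper is that only two properties of the correlation matrix matter: its absolute row sums are bounded, and little of their mass crosses the boundary of a cell. The second property follows from covering a few arcs by small caps. The first gives a Poincaré inequality with a bounded constant, which controls every variance that we need. One Gaussian interpolation then treats all the cells at once. No diagrams, cumulants or limit theorems on Wiener chaos are involved, and no lemma of [2] or [3] is assumed.

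The probabilistic tools are known. Bounding a Stein kernel by the Poincaré inequality is Chatterjee's idea [6]. A kernel built by lowering the Hermite index is used by Nourdin, Nualart and Peccati [9], among others. Our interpolation is the usual proof of the Wasserstein bound of Nourdin, Peccati and Réveillac [11].

Theorem 11 of [3] cannot be proved exactly as printed. Its parts (b)–(d) identify the variance of a cell with the variance on the whole sphere, and Proposition 8 below shows that all three can fail for admissible nets. We therefore prove the theorem with the correct normalizations, for arbitrary nets, and deduce a necessary and sufficient condition for each printed assertion. The argument in [3] also needs the variances to stay away from zero. We prove this for every Hermite order $q\ge2$; for $q=1$ it remains a hypothesis.

The plan is as follows. Section 2 recalls needlet coefficients and proves the correlation inequality. Section 3 deals with the boundaries of the cells, and Section 4 contains the main theorem and its proof. Section 5 discusses the equality of the variances and some applications. The Appendix gives the variance bound for odd orders and the counterexamples.

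## 2. A review on needlet correlations

Let $T=\sum_l T_l$ be a centred, mean square continuous, isotropic Gaussian field on $\mathbb S^2$, with angular power spectrum $C_l$. Fix $B>1$ and a non-increasing $C^\infty$ function $\phi$, equal to $1$ on $[0,1/B]$ and to $0$ on $[1,\infty)$. Put $b^2(u)=\phi(u/B)-\phi(u)$, so that $b^2$ is supported in $[1/B,B]$ and $b(1)=1$. The needlet coefficient at the point $\xi_k=\xi_{jk}$ is

$$\beta_{jk}=\sqrt{\lambda_{jk}}\sum_l b(l/B^j)\,T_l(\xi_k).$$

The weights $\lambda_{jk}>0$ cancel from the normalized coefficients $X_k=\beta_{jk}/(\mathbb E\beta_{jk}^2)^{1/2}$. Their correlations are $\rho_{kk'}=\rho_j(\langle\xi_k,\xi_{k'}\rangle)$, where

$$\rho_j(x)=\frac{\sum_l(2l+1)\,b^2(l/B^j)\,C_l\,P_l(x)}{\sum_l(2l+1)\,b^2(l/B^j)\,C_l}$$

and the $P_l$ are the Legendre polynomials, with $P_l(1)=1$.

***Condition 1.*** *For some $\alpha>2$ we have $C_l=l^{-\alpha}g_j(l/B^j)$ whenever $B^{j-1}<l<B^{j+1}$. The functions $g_j$ and their first three derivatives are bounded on $(1/B,B)$, uniformly in $j$, and $\liminf_l l^\alpha C_l>0$.*

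***Remark 1.*** The lower bound on $C_l$ belongs to Assumption 2 of [2], from which [3] imports its correlation inequality. It is not repeated in [3], but it cannot be dropped. For $B=2$, the upper bounds allow $C_{2^j}=2^{-(\alpha+3)j}$ and $C_l=0$ otherwise. Each level then consists of one even spherical harmonic, so that on antipodally symmetric nets opposite cells carry the same statistic.

Throughout, $j$ is large. The letters $K$ and $c$ denote positive constants, which may change from line to line but do not depend on $j$, on the coarse scale $r$ or on the cell. We write $\asymp$ for equality up to such constants.

The next inequality is Lemma 3 of [2], with exponent 3. We prove it by summation by parts, a standard device for such kernels (see, e.g., [7]).

**Proposition 2.** *Under Condition 1, $|\rho_j(\cos\theta)|\le K(1+B^j\theta)^{-3}$ for $0\le\theta\le\pi$.*

**Proof.** Put $L=B^j$, $p_l=L^\alpha b^2(l/L)C_l$ and $Q=\sum_l(2l+1)p_lP_l$. Then $\rho_j=Q/Q(1)$ and $Q(1)\asymp L^2$. The sequence $p_l$ vanishes unless $l\asymp L$, and its differences of order $m\le3$ are $O(L^{-m})$. (This remains true if the last term, which is $O(L^{-3})$, is omitted as in [3].)

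With $\Pi_l=(l+1)(P_l-P_{l+1})$, the three-term recurrence reads $(1-x)(2l+1)P_l=\Pi_l-\Pi_{l-1}$. Summation by parts gives

$$(1-x)Q=\sum_l(p_l-p_{l+1})\Pi_l=\sum_l(2l+1)e_lP_l,\qquad e_l=-\frac{p_{l+1}-2p_l+p_{l-1}}2-\frac{p_{l+1}-p_{l-1}}{2(2l+1)}.$$

In the same way $(1-x)^2Q=\sum_l(e_l-e_{l+1})\Pi_l$, and here $e_l-e_{l+1}=O(L^{-3})$.

By Laplace's formula [13], $P_l(\cos\theta)$ is the average over $\psi\in[0,\pi]$ of $z^l$, where $z=\cos\theta+i\sin\theta\cos\psi$. Since $|z|\le1$ and $|1-z|\le\theta$, we have $|\Pi_l(\cos\theta)|\le(l+1)\theta$. Hence $\theta^4|Q(\cos\theta)|\le K\theta/L$, that is, $|\rho_j(\cos\theta)|\le K(L\theta)^{-3}$. Finally, $|\rho_j|\le1$. □

## 3. The geometry of cell boundaries

Let $d$ be the geodesic distance. A *maximal $\varepsilon$-net* is a set whose points are more than $\varepsilon$ apart, and such that every point of $\mathbb S^2$ is within $\varepsilon$ of one of them. Put

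$$\varepsilon=\kappa B^{-j},\qquad\delta=\pi B^{-r},\qquad\eta=\frac\varepsilon\delta\log\frac\delta\varepsilon,$$

where $\kappa>0$ is fixed. We assume that the points $\xi_1,\dots,\xi_{A_j}$ are more than $\varepsilon$ apart, and that every point of $\mathbb S^2$ is within $R\varepsilon$ of one of them, for a fixed $R\ge1$. The setting of [3] is $\kappa=\pi$, $R=1$.

Let $x_1,\dots,x_{A_r}$ be a maximal $\delta$-net, with $\delta\ge4R\varepsilon$. Assign each $\xi_k$ to a nearest centre $x_a$, breaking ties arbitrarily. Let $I_a$ be the set of indices assigned to $x_a$, and $N_a$ its cardinality.

A cap of radius $t\le\pi$ has area between $4t^2/\pi$ and $\pi t^2$. Comparing areas, we see that a cap of radius $t$ contains at most $K(1+t/\varepsilon)^2$ of the $\xi_k$ and at most $K(1+t/\delta)^2$ of the $x_a$. Moreover,

$$A_j\asymp\varepsilon^{-2},\qquad A_r\asymp\delta^{-2},\qquad N_a\asymp(\delta/\varepsilon)^2.\tag1$$

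For the last relation, note that the $\xi_k$ with $k\in I_a$ lie within $\delta$ of $x_a$, and that the caps of radius $R\varepsilon$ around them cover the cap of radius $\delta/4$ around $x_a$.

For $k\in I_a$, let $h_k=\min\{d(\xi_k,\xi_{k'}):k'\notin I_a\}$.

**Lemma 3.** *For all $t>0$, $\operatorname{Card}\{k\in I_a:h_k\le t\}\le KN_a\,t/\delta$.*

**Proof.** We may assume that $\varepsilon<t\le\delta$. Suppose that $d(\xi_k,\xi_{k'})\le t$, with $k\in I_a$, $k'\in I_{a'}$ and $a'\ne a$. Then $d(x_a,x_{a'})\le3\delta$, which leaves at most $K$ choices of $a'$.

The geodesic from $\xi_k$ to $\xi_{k'}$ meets the great circle equidistant from $x_a$ and $x_{a'}$, at a point within $2\delta$ of $x_a$. The part of this circle within $2\delta$ of $x_a$ is an arc of length at most $8\delta$. Its $t$-neighbourhood contains $\xi_k$, and is covered by $K\delta/t$ caps of radius $2t$. Each of these caps contains at most $K(t/\varepsilon)^2$ of the points. The total is at most $K\delta t/\varepsilon^2$, and (1) concludes the proof. □

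The following lemma takes the place of Proposition 13 of [3].

**Lemma 4.** *Under Condition 1,*

$$\max_k\sum_{k'}|\rho_{kk'}|\le K,\qquad\sum_{k\in I_a}\sum_{k'\notin I_a}|\rho_{kk'}|\le K\eta N_a.\tag2$$

**Proof.** At most $K4^m$ indices $k'$ satisfy $2^m\le1+d(\xi_k,\xi_{k'})/\varepsilon<2^{m+1}$, and for these Proposition 2 gives $|\rho_{kk'}|\le K8^{-m}$. Therefore

$$\sum_{k':\,d(\xi_k,\xi_{k'})\ge t}|\rho_{kk'}|\le\frac{K\varepsilon}{\varepsilon+t}.$$

The choice $t=0$ gives the first bound. The choice $t=h_k$ bounds the second sum by $K\sum_{k\in I_a}\varepsilon/h_k$. By Lemma 3, the $i$th smallest of these $h_k$ is at least $ci\delta/N_a$. The second sum is thus at most $K(\varepsilon/\delta)N_a\sum_{i\le N_a}1/i\le K\eta N_a$. □

## 4. Asymptotics for the subsampled statistics

Fix $q\ge1$, and let $H_q$ be the monic Hermite polynomial of order $q$. The cell statistics and their variances are

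$$\Gamma_a=\frac1{\sqrt{N_a}}\sum_{k\in I_a}H_q(X_k),\qquad v_a=\operatorname{Var}\Gamma_a,\qquad\bar v=\frac1{A_r}\sum_av_a;$$

in [3], $\Gamma_a$ and $v_a$ are written $\Gamma_{a;rj}$ and $\Sigma_{a;rj}$. The quantities to be estimated are

$$\sigma_j^2=\operatorname{Var}H_q(X_k),\qquad\Sigma_j=\operatorname{Var}\Big(\frac1{\sqrt{A_j}}\sum_kH_q(X_k)\Big).$$

We consider the two estimators of [3] and a weighted variant:

$$\widehat\sigma_j^2=\frac1{A_j}\sum_kH_q(X_k)^2,\qquad\widehat\Sigma_j=\frac1{A_r}\sum_a\Gamma_a^2,\qquad\widetilde\Sigma_j=\sum_a\frac{N_a}{A_j}\Gamma_a^2.$$

All limits are taken as $j\to\infty$, with $r=r(j)$.

**Theorem 5.** *Assume Condition 1. If $q=1$, assume also in* (b)–(d) *that $\Sigma_j$ and $\min_av_a$ stay bounded away from zero.*

(a) *$\widehat\sigma_j^2/\sigma_j^2\to1$ in probability.*

(b) *If $1/r+r/j\to0$, then $\widehat\Sigma_j/\bar v\to1$ and $\widetilde\Sigma_j/\Sigma_j\to1$ in probability. In particular, $\widehat\Sigma_j/\Sigma_j\to1$ in probability if and only if $\bar v/\Sigma_j\to1$.*

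(c) *If $r$ and the coarse net are fixed, then $(\Gamma_a/\sqrt{v_a})_{a\le A_r}\to_dN(0,I)$. The same holds with $\Sigma_j$ in place of $v_a$ if and only if $v_a/\Sigma_j\to1$ for each $a$.*

(d) *If $1/r+r/j\to0$, the statistics can be coupled with independent standard Gaussian variables $Z_a$ so that*

$$\mathbb E\max_{a\le A_r}\big|\Gamma_a/\sqrt{v_a}-Z_a\big|\le KjB^{2r-j}\to0.\tag3$$

*Thus $(\Gamma_a/\sqrt{v_a})_a$ converges in law in $\mathbb R^{\mathbb N}$ to an i.i.d. $N(0,1)$ sequence. This convergence in law holds with $\Sigma_j$ in place of $v_a$ if and only if $v_a/\Sigma_j\to1$ for each fixed $a$. It holds with $\widehat\Sigma_j$ if and only if $v_a/\bar v\to1$ for each fixed $a$.*

***Remark 6.*** Every assertion of Theorem 11 of [3] follows as soon as

$$\max_a|v_a/\Sigma_j-1|\to0.\tag4$$

This is the property taken for granted there, in the first line of the proof of (b) and in the variance computation for (c).

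Part (d) is worded in [3] in terms of $\ell^\infty$, but is proved for the product topology; an infinite i.i.d. Gaussian sequence is almost surely unbounded. The coupling (3) supplies a uniform statement. If the left side of (4) is $o(r^{-1/2})$, the maximum in (3) also tends to zero in probability with the normalizers $\Sigma_j$ and $\widehat\Sigma_j$. Indeed, $\max_a|Z_a|=O_P(\sqrt r)$, and the proof below gives $\widehat\Sigma_j-\bar v=O_P(B^{-r})$.

We need one more bound. For even $q$ it is obvious, since the diagonal terms equal $1$ and the others are non-negative. The odd case is proved in the Appendix.

**Proposition 7.** *Under Condition 1, if $q\ge2$, then $\sum_{k,k'\in I}\rho_{kk'}^q\ge c\operatorname{Card}I$ for every set of indices $I$.*

**Proof of Theorem 5.** Let $G=G(X)$ be smooth, with $G$ and its gradient of polynomial growth. We use Gaussian integration by parts and the Gaussian Poincaré inequality (see, e.g., [10]):

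$$\mathbb E[X_kG]=\sum_{k'}\rho_{kk'}\mathbb E[\partial_{k'}G],\qquad\operatorname{Var}G\le\sum_{k,k'}\rho_{kk'}\mathbb E[\partial_kG\,\partial_{k'}G].$$

The second formula and the first bound in (2) give

$$\operatorname{Var}G\le K\sum_k\mathbb E(\partial_kG)^2.\tag5$$

Recall that $H_q(u)=uH_{q-1}(u)-H_{q-1}'(u)$ and $H_q'=qH_{q-1}$. The first formula, applied to $H_{q-1}(X_k)G$, gives

$$\mathbb E[H_q(X_k)G]=\sum_{k'}\rho_{kk'}\mathbb E[H_{q-1}(X_k)\,\partial_{k'}G].\tag6$$

In particular $\mathbb EH_q(X_k)=0$ and, by induction, $\mathbb E[H_q(X_k)H_q(X_{k'})]=q!\rho_{kk'}^q$. Hence $\sigma_j^2=q!$ and

$$v_a=\frac{q!}{N_a}\sum_{k,k'\in I_a}\rho_{kk'}^q,\qquad\Sigma_j=\frac{q!}{A_j}\sum_{k,k'}\rho_{kk'}^q.\tag7$$

These variances are bounded above by (2). In (b)–(d) they are bounded below, by Proposition 7 or, if $q=1$, by hypothesis.

Write $\Gamma=(\Gamma_a)_a$. By (6) and the chain rule,

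$$\mathbb E[\Gamma_af(\Gamma)]=\sum_{a'}\mathbb E[\tau_{aa'}\,\partial_{a'}f(\Gamma)],\qquad\tau_{aa'}=\frac q{\sqrt{N_aN_{a'}}}\sum_{k\in I_a}\sum_{k'\in I_{a'}}\rho_{kk'}H_{q-1}(X_k)H_{q-1}(X_{k'}).\tag8$$

The choice $f(\Gamma)=\Gamma_a$ shows that $\mathbb E\tau_{aa}=v_a$. The triangle inequality in $L^2$, with (1) and (2), yields

$$\|\tau_{aa}\|_2\le K,\qquad\sum_{a'\ne a}\|\tau_{aa'}\|_2\le K\eta.\tag9$$

Similarly, for $k\in I_a$,

$$\|\partial_k\tau_{aa}\|_2=\frac{2q}{N_a}\Big\|H_{q-1}'(X_k)\sum_{k'\in I_a}\rho_{kk'}H_{q-1}(X_{k'})\Big\|_2\le\frac K{N_a},$$

while the other partial derivatives vanish. By (5),

$$\operatorname{Var}\tau_{aa}\le K/N_a\le K\eta^2.\tag{10}$$

(a) The mean of $\widehat\sigma_j^2$ is $\sigma_j^2=q!$, and by (5) its variance is at most $K/A_j$.

(b) Taking $f(\Gamma)=\Gamma_a^3$ in (8) gives $\mathbb E\Gamma_a^4=3\mathbb E[\tau_{aa}\Gamma_a^2]\le K(\mathbb E\Gamma_a^4)^{1/2}$, so that $\mathbb E\Gamma_a^4\le K$.

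Both estimators have the form $W=\sum_aw_a\Gamma_a^2$, with $0\le w_a\le K/A_r$. For $k\in I_a$ we have $\partial_kW=2w_aN_a^{-1/2}\Gamma_aH_q'(X_k)$. By (5) and the Cauchy–Schwarz inequality,

$$\operatorname{Var}W\le K\sum_aw_a^2\le K/A_r\to0.$$

As for the means, $\mathbb E\widehat\Sigma_j=\bar v$, while (7) and (2) give

$$|\Sigma_j-\mathbb E\widetilde\Sigma_j|=\frac{q!}{A_j}\Big|\sum_a\sum_{k\in I_a}\sum_{k'\notin I_a}\rho_{kk'}^q\Big|\le K\eta\to0.\tag{11}$$

(c), (d) Put $F_a=\Gamma_a/\sqrt{v_a}$ and $D_{aa'}=\tau_{aa'}/\sqrt{v_av_{a'}}-1_{\{a=a'\}}$. Let $Z$ be a standard Gaussian vector in $\mathbb R^{A_r}$, independent of $X$. By (9) and (10),

$$\mathbb E|DZ|^2=\sum_{a,a'}\mathbb ED_{aa'}^2\le KA_r\eta^2.$$

Let $f$ be smooth, with bounded derivatives and $|\nabla f|\le1$, and set $Y_t=\sqrt t\,F+\sqrt{1-t}\,Z$. For $0<t<1$,

$$\begin{aligned}\frac{\mathrm d}{\mathrm dt}\mathbb Ef(Y_t)&=\frac12\sum_a\mathbb E\Big[\Big(\frac{F_a}{\sqrt t}-\frac{Z_a}{\sqrt{1-t}}\Big)\partial_af(Y_t)\Big]\\&=\frac12\sum_{a,a'}\mathbb E[D_{aa'}\,\partial_a\partial_{a'}f(Y_t)]=\frac{\mathbb E\langle DZ,\nabla f(Y_t)\rangle}{2\sqrt{1-t}}.\end{aligned}$$

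The second equality uses (8) and integration by parts in $Z_a$; the third is integration by parts in $Z_{a'}$. Integrating over $t$, we obtain

$$|\mathbb Ef(F)-\mathbb Ef(Z)|\le\mathbb E|DZ|\le K\sqrt{A_r}\,\eta\le KjB^{2r-j}.$$

By mollification this holds for every 1-Lipschitz $f$. The supremum of the left side over such $f$ equals the minimum of $\mathbb E|F-Z|$ over all couplings of the two laws (Kantorovich–Rubinstein duality [14]). This proves (3) and the first assertion of (c).

It remains to change the normalization. For deterministic $u_j>0$, the variable $u_jF_a$ tends in law to $N(0,1)$ if and only if $u_j\to1$, as one sees by passing to subsequences with a limit in $[0,\infty]$. Together with Slutsky's lemma, this gives the criteria for $\Sigma_j$. By (b), normalizing by $\widehat\Sigma_j$ is equivalent to normalizing by $\bar v$, which gives the last criterion. □

## 5. Discussion and statistical applications

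By (7) and (2), $v_a$ is within $K\eta$ of the average over $k\in I_a$ of the row sums $q!\sum_{k'}\rho_{kk'}^q$. Condition (4) thus asks that these sums have the same average in every cell. It concerns the sampling points, and it does not follow from the isotropy of the field.

There is a natural case in which it holds. A *spherical design* of degree $n$ is a set on which equal weights integrate all polynomials of degree at most $n$ exactly. There exist designs whose points are at least $c/n$ apart [4], and every design has covering radius at most $K/n$ [15]. With $n=\lceil qB^{j+1}\rceil$, such designs satisfy the assumptions of Section 3 for suitable $\kappa$ and $R$. On them,

$$\sum_{k'}\rho_{kk'}^q=\frac{A_j}2\int_{-1}^1\rho_j(x)^q\,\mathrm dx$$

does not depend on $k$, so that $\max_a|v_a-\Sigma_j|\le K\eta$. For $q\ge2$, all the original assertions then hold, including the uniform versions in Remark 6. For $q=1$ the integral vanishes and $\Sigma_j=0$, which explains the extra hypothesis in that case.

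For general nets the situation is different.

**Proposition 8.** *Let $C_l=l^{-\alpha}$, and let $q\ge2$, $B$, $\phi$ and $\kappa$ be arbitrary.*

(i) *If $r\ge1$ is fixed, or if $1/r+r/j\to0$, there are maximal $\varepsilon$- and $\delta$-nets for which $v_1-v_2\not\to0$.*

(ii) *If $1/r+r/j\to0$, there are maximal $\varepsilon$- and $\delta$-nets for which $\bar v-\Sigma_j\not\to0$.*

Since the variances are bounded, the criteria of Theorem 5 fail on these nets. Hence the normalizations by $\Sigma_j$ and $\widehat\Sigma_j$ in parts (b), (c) and (d) of Theorem 11 of [3] are not valid for arbitrary maximal nets.

The applications proposed in [3] need only small changes. For studentization on the whole sphere, the estimator $\widetilde\Sigma_j$ is consistent whether or not (4) holds. For tests of isotropy on an irregular net, each cell should be normalized by its own variance, which (7) expresses in terms of the null spectrum. For fixed $r$ and $x>0$, part (c) then gives

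$$\Pr\Big\{\max_a|\Gamma_a|/\sqrt{v_a}\le x\Big\}\to\{2\Phi(x)-1\}^{A_r},$$

where $\Phi$ is the standard Gaussian distribution function.

## 6. Appendix: Proofs of Propositions 7 and 8

### 6.1. The lower bound on the variance

We use Adams' formula [1]; triple products of this kind also enter the variance computations in [5]. The coefficient of $P_n$ in $P_lP_m$ is

$$\frac{2n+1}{2s+1}\,\frac{u_{s-l}u_{s-m}u_{s-n}}{u_s},\qquad u_i=4^{-i}\binom{2i}i\asymp(i+1)^{-1/2},\tag{12}$$

if $s=(l+m+n)/2$ is an integer and $s\ge\max(l,m,n)$, and is zero otherwise.

Write $f\succeq g$ if the polynomial $f-g$ has non-negative Legendre coefficients. By (12), this order is preserved under multiplication by any polynomial $\succeq0$. Since the kernels $P_l(\langle x,y\rangle)$ are positive semi-definite, $f\succeq g$ implies

$$\sum_{k,k'\in I}f(\langle\xi_k,\xi_{k'}\rangle)\ge\sum_{k,k'\in I}g(\langle\xi_k,\xi_{k'}\rangle).$$

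Choose $\gamma\in(0,1/4)$ such that $b^2\ge1/2$ on $[1-\gamma,1+\gamma]$. Put $L=B^j$, $J=\{l:|l-L|\le\gamma L\}$ and $U=L^{-1}\sum_{l\in J}P_l$. Then $U(1)\ge c$, and Condition 1 gives $\rho_j\succeq cU$.

For each $n\in J$, at least $cL^2$ pairs $(l,m)\in J^2$ make $l+m+n$ even, and for each of them (12) is at least $c/L$. Thus $U^2\succeq cU$, and therefore

$$\rho_j^q\succeq cU^q\succeq cU^{q-1}\succeq\dots\succeq cU^2.$$

As $U^2$ is pointwise non-negative, we may keep only the diagonal terms and obtain $\sum_{k,k'\in I}\rho_{kk'}^q\ge cU(1)^2\operatorname{Card}I$. □

### 6.2. Nets with unequal variances

The idea is to build a net whose points can be moved slightly, and to change the variance of a cell by such moves.

*The limiting correlation.* The Mehler–Heine formula [13] states that $P_l(\cos(z/l))\to J_0(z)$ locally uniformly. Hence $\rho_j(\cos\varepsilon t)^q$ converges, locally uniformly in $t$, to

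$$f(t)=\left(\frac{\int J_0(\kappa ut)\,b^2(u)u^{1-\alpha}\,\mathrm du}{\int b^2(u)u^{1-\alpha}\,\mathrm du}\right)^q.$$

This function is entire, equals $1$ at $0$ and, by Proposition 2, tends to $0$ as $t\to+\infty$. It is therefore not affine on any interval. We can thus fix $s\in(1.1,1.3)$ and $\omega\in(0,0.01)$ such that

$$\Delta=f(s+2\omega)+f(s-2\omega)-2f(s)\ne0.$$

*The fine net.* By a grid of step $s\varepsilon$ in a band of latitudes, we mean a family of parallels $s\varepsilon$ apart, each carrying equally spaced points $(s+o(1))\varepsilon$ apart. Place such a grid between the latitudes $\pm\pi/3$. For small $\varepsilon$, its points are more than $1.09\varepsilon$ apart. Since $1.3/\sqrt2<0.92$, every point between its extreme parallels is within $0.93\varepsilon$ of the grid.

Complete the grid to a maximal $\varepsilon$-net; the new points lie beyond the extreme parallels. If any points between the latitudes $\pm\pi/4$ are now moved by at most $\omega\varepsilon$, the result is still a maximal $\varepsilon$-net.

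*Changing one variance.* Suppose that the cap of radius $\delta/4$ around $x_a$ lies between the latitudes $\pm\pi/4$. Choose in this cap $M\ge cN_a$ disjoint pairs of consecutive points of a parallel, and give each pair an independent fair sign. Consider two random displacements along the parallels. In the first, both points of a pair move by $\omega\varepsilon$ in the direction given by the sign. In the second, one of them moves in that direction and the other in the opposite direction. The sets $I_{a'}$ do not change, and neither does any $v_{a'}$ with $a'\ne a$.

Each point has the same law under both displacements, and different pairs move independently. In the expectation of the sum (7), only the terms within a pair can therefore differ. The distance within a pair is $(s+o(1))\varepsilon$ in the first case. In the second it is $(s\pm2\omega+o(1))\varepsilon$, with equal probabilities. The two expected values of $v_a$ thus differ by $q!(\Delta+o(1))M/N_a$. Consequently the cell admits two deterministic arrangements whose variances satisfy

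$$v_a^+-v_a^-\ge c.\tag{13}$$

*Proof of* (i). Take any maximal $\delta$-net; it has at least two points, because $\delta<\pi$. Rotate it so that $x_1$ is on the equator. The two arrangements of the first cell give two sequences of fine nets, with the same $v_2$ and with values of $v_1$ at least $c$ apart. For at least one of these sequences, $v_1-v_2\not\to0$.

*Proof of* (ii). Take a grid of step $1.1\delta$ between the latitudes $2\delta$ and $\pi/6$, and a grid of step $1.3\delta$ between $-\pi/6$ and $-2\delta$. Complete their union to a maximal $\delta$-net. Let $\mathcal N$ and $\mathcal S$ index the centres in the two grids; (13) applies to all of their cells.

The two bands have the same area. Hence they contain the same number of fine points up to $o(A_j)$, whereas $\operatorname{Card}\mathcal N-\operatorname{Card}\mathcal S\ge cA_r$. The union of the cells of each grid differs from its band only within $K\delta$ of the edges. With $\mu_a=1/A_r-N_a/A_j$, it follows that

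$$\sum_{a\in\mathcal N\cup\mathcal S}|\mu_a|\ge\sum_{a\in\mathcal N}\mu_a-\sum_{a\in\mathcal S}\mu_a\ge c.$$

On the other hand, (11) gives $\bar v-\Sigma_j=\sum_a\mu_av_a+O(\eta)$.

Form one fine net by using, for each $a\in\mathcal N\cup\mathcal S$, the arrangement $+$ if $\mu_a\ge0$ and the arrangement $-$ otherwise. Form a second net by making the opposite choices. By (13), the two values of $\sum_a\mu_av_a$ differ by at least $c$. For at least one of the two sequences, $\bar v-\Sigma_j\not\to0$. □
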